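\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\mx}{\mathit{max}}
\newcommand{\mn}{\mathit{min}}
\newcommand{\ms}{\mathit{ms}}
\newcommand{\dms}{\mathit{dms}}
\newcommand{\scc}{\mathit{scc}}
\newcommand{\when}{\mathrel{\mbox{:--}}}

\title{A Simpler Proof of the MCNP Theorem for\\
Monotonicity Constraints over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Codish, Gonopolskiy, Ben-Amram, Fuhs and Giesl defined a class of integer
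monotonicity-constraint systems called MCNP. They proved that its members
terminate, that it lies in NP, and that a greedy SAT-based algorithm succeeds
exactly on this class. We give a simpler proof, in which every multiset of
their construction is replaced by one real number. The four multiset orders
then become the order of the reals, and the difference of multisets becomes
ordinary subtraction. The same numbers let us decide in polynomial time
whether a constraint entails a multiset comparison, a question for which the
original argument used a test that is sufficient but not necessary.
\end{abstract}

\section{Introduction}

A termination proof is most useful when it comes with a short certificate that
a machine can find and check. Size-change termination \cite{LJB01} looks for
such proofs in an abstraction that remembers only which values decrease.
\emph{Monotonicity-constraint systems} (MCSs) remember arbitrary order
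relations among the old and new values of the variables, and can therefore
handle integer data. Their termination problem is PSPACE-complete \cite{BA11},
so short certificates can be expected only for a subclass.

Codish et al.\ \cite{CGBFG11} introduced such a subclass, MCNP. Its
certificates select a ``high'' and a ``low'' multiset of variables and follow
the gap between them. Consider the loop
\begin{center}
\verb|while (x <= y && x <= z) { t = y; y = z; z = t - 1; }|
\end{center}
Here the high multiset is $\{y,z\}$ and the low one is $\{x\}$. Their
difference $\{y-x,z-x\}$ falls in the multiset order, and the guard keeps its
elements non-negative. In general each of the two multisets carries one of
four orders, and the meaning of ``difference'' depends on the pair of orders.

The main result of \cite{CGBFG11}, which we call the \emph{MCNP theorem}, has
three parts: every system in MCNP terminates, MCNP is in NP, and the greedy
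algorithm of that paper succeeds if and only if its input is in MCNP. These
are Theorems 9 and 23, Theorem 28 and Theorem 29 there, in the numbering of
the arXiv version. Most of the proof is about multisets. It relates the orders
to lexicographic orders on tuples, proves a lemma on negated multisets, and
establishes the monotonicity of the difference in six cases.

In this paper we prove all three parts, for all four orders and with tags. For
the loop above, our proof follows the number $\log_b(b^y+b^z)-x$, where $b$ is
a suitable base. There are two points to it.
(1)~The multiset order and its dual compare a \emph{soft maximum} and a
\emph{soft minimum}. Thus each of the four orders compares a real weight
$[\,\cdot\,]$, and the identity
\[
  [H-L]=[H]-[L]
\]
replaces the monotonicity analysis.
(2)~After exponentiation, a comparison of soft maxima is a linear inequality,
so a certificate can be checked by linear programming.
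The second point is needed only if MCNP is defined by entailment, as it is in
\cite{CGBFG11}. The verifier given there accepts ``covers'', which miss some
entailments (Ex.~\ref{ex:cover}). We also prove the theorem for the class
defined by covers, and for that class point (1) is enough.

Sect.~\ref{sec:mcs} fixes the notation, and Sect.~\ref{sec:ranks} introduces
the weights and applies them to level mappings. Sect.~\ref{sec:mcnp} treats
termination and membership in NP, and Sect.~\ref{sec:alg} treats the
algorithm. The proofs are collected in Appendix~\ref{app:proofs}. They use
Dickson's lemma and polynomial-time linear programming, and no result of
\cite{CGBFG11}.

\medskip\noindent\emph{Related work.}
The closest work is \cite{CGBFG11}, from which we take the definitions, the
algorithm, and the argument about the first deleted rule in
Lemma~\ref{lem:first}. MCNP extends the class SCNP of Ben-Amram and Codish
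\cite{BC08}, and its treatment of cycles was inspired by \cite{GTSS07}. The
multiset order is due to Dershowitz and Manna \cite{DM79}, and its dual to
Ben-Amram and Lee \cite{BL07}. Representing the multiset order by a sum of
powers is an old idea; it appears in \cite{DM79} and, for constraint
programming, in \cite{FHKMW09}. Rounding with a common shift, which we use in
Lemma~\ref{lem:local}, is a standard device for difference constraints. Our
contribution is to apply these ideas to multiset differences and to
entailment. Thiemann et al.\ \cite{TAN12} formalized the soundness of SCNP and
showed that the generalized multiset order, the one witnessed by covers, is
NP-hard to decide. Piskac and Wies \cite{PW11} give a decision procedure for a
logic of multiset orderings.

\section{Monotonicity-Constraint Systems and Their Runs}
\label{sec:mcs}

We are given finitely many \emph{program points}, each with a fixed number of
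argument positions, its \emph{arity}. A \emph{state} $p(\bar a)$ is a point
$p$ together with an integer for each of its positions.

\begin{definition}[monotonicity-constraint system]
A \emph{monotonicity constraint} is a conjunction of inequalities $u>v$ and
$u\ge v$ between variables. A \emph{rule} has the form
$p(\bar x)\when\pi;\,q(\bar y)$, where $\pi$ is a monotonicity constraint on
$\bar x\cup\bar y$. An \emph{MCS} is a finite set $\GG$ of rules. We write
$\pi\models\psi$ if $\psi$ holds in every integer solution of $\pi$.
\end{definition}

\begin{definition}[run, termination]
The rule $p(\bar x)\when\pi;\,q(\bar y)$ permits a \emph{step}
$p(\bar a)\to q(\bar a')$ when $(\bar a,\bar a')$ satisfies $\pi$. A
\emph{run} of $\GG$ is a sequence of consecutive steps, each labeled by a rule
of $\GG$ that permits it. The system \emph{terminates} if all its runs are
finite.
\end{definition}

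A set of rules is also a directed multigraph on the program points. A
\emph{cycle} is a non-empty closed walk in this graph, and may repeat points
and rules. Throughout, $n$ is the largest arity in $\GG$, $M$ is the sum of
the arities, and $b=n+1$. These numbers are kept when we pass to a subset of
$\GG$.

\begin{example}\label{ex:main}
Treating the guard and the body of the loop in the introduction as separate
steps, we obtain the following system, with $n=3$, $M=6$ and $b=4$.
\[
\begin{array}{l}
g_1=p(x_1,x_2,x_3)\when
  x_2\ge x_1,\ x_3\ge x_1,\ y_1\ge x_1,\ x_2\ge y_2,\ x_3\ge y_3;\
  q(y_1,y_2,y_3)\\[2pt]
g_2=q(x_1,x_2,x_3)\when
  y_1\ge x_1,\ x_3\ge y_2,\ x_2>y_3;\ p(y_1,y_2,y_3)
\end{array}
\]
\end{example}

\section{Real-Valued Ranks for Monotonicity-Constraint Systems}
\label{sec:ranks}

Sect.~\ref{sec:weights} recalls the multiset notions of \cite{CGBFG11} and
translates them into real numbers. Sect.~\ref{sec:anchors} uses the
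translation to rank states.

\subsection{Multiset orders and weights}
\label{sec:weights}

The multisets being compared are non-empty and consist of at most $n$
integers. The operations $-S$ and $S+c$ act on each element of $S$.

\begin{definition}[multiset types]
There are four \emph{types}, each with a weak and a strict order.
\begin{enumerate}
\item For the \emph{scalar} types $\mu\in\{\mx,\mn\}$, $S\succsim^\mu T$ means
  $\mu(S)\ge\mu(T)$, and $S\succ^\mu T$ means $\mu(S)>\mu(T)$.
\item $S\succ^{\ms}T$ means that $T$ arises from $S$ by exchanging a non-empty
  $U\subseteq S$ for a possibly empty $V$ whose elements are all smaller than
  $\max U$. Dually, $S\succ^{\dms}T$ means $-T\succ^{\ms}-S$. For these two
  types, $\succsim^\mu$ is the union of $\succ^\mu$ and equality.
\end{enumerate}
A multiset $S$ of scalar type $\mu$ is \emph{non-negative} if $\mu(S)\ge0$.
One of type $\ms$ or $\dms$ is \emph{non-negative} if all its elements are.
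\end{definition}

\begin{definition}[multiset difference]\label{def:diff}
Types $\mu_L,\mu_H$ are \emph{compatible} if at least one of them is scalar.
Let $L,H$ have such types. If $\mu_L$ is scalar, then $H-L$ is the shifted
multiset $H+(-\mu_L(L))$, of type $\mu_H$. Otherwise $H-L$ is $(-L)+\mu_H(H)$,
of type $\overline{\mu_L}$, where $\overline{\ms}=\dms$ and
$\overline{\dms}=\ms$.
\end{definition}

\begin{definition}[weight]
The \emph{weight} of $S$ in each of the four types is
\[
[S]_{\mx}=\max S,\quad [S]_{\mn}=\min S,\quad
[S]_{\ms}=\log_b\sum_{s\in S}b^{s},\quad
[S]_{\dms}=-\log_b\sum_{s\in S}b^{-s}.
\]
We drop the subscript when the type of $S$ is known.
\end{definition}

\begin{example}
Take $b=4$, $S=\{3,0\}$ and $T=\{2,1\}$. Then $[S]_{\ms}=\log_4 65$ exceeds
$[T]_{\ms}=\log_4 20$, and indeed $S\succ^{\ms}T$. On the other hand
$[S]_{\dms}<0<[T]_{\dms}$, and indeed $T\succ^{\dms}S$.
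\end{example}

The next lemma is all that termination requires from the multiset orders.

\begin{lemma}\label{lem:weights}
Let $\mu$ be any type, and let $L,H$ have compatible types.
\begin{enumerate}
\item $S\succsim^\mu T$ iff $[S]_\mu\ge[T]_\mu$, and $S\succ^\mu T$ iff
  $[S]_\mu>[T]_\mu$.
\item $[H-L]=[H]-[L]$.
\item No infinite sequence of non-negative multisets of type $\mu$ has
  strictly decreasing weights.
\end{enumerate}
\end{lemma}

\subsection{Level mappings and anchors}
\label{sec:anchors}

\begin{definition}[level mapping]
A \emph{level mapping} $f$ fixes compatible types $\mu_L,\mu_H$ and selects,
at every program point, a \emph{low} and a \emph{high} set of positions. Each
selected position has a \emph{tag} $t\in\{0,\dots,M-1\}$, and if it holds the
value $a$, it contributes the integer $Ma+t$. A state $s$ thus determines
multisets $L_f(s)$ and $H_f(s)$, of types $\mu_L$ and $\mu_H$. Where both are
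non-empty, put
\[
  \Phi_f(s)=H_f(s)-L_f(s)\qquad\text{and}\qquad \varphi_f(s)=[\Phi_f(s)].
\]
\end{definition}

Untagged mappings are included by taking all tags to be $0$, since scaling by
$M$ changes no comparison.

\begin{definition}[oriented, bounded]\label{def:oriented}
Let $g=p(\bar x)\when\pi;\,q(\bar y)$. Write $L,H$ for the multisets of
$p(\bar x)$ under $f$, and $L',H'$ for those of $q(\bar y)$. The rule $g$ is
\begin{enumerate}
\item \emph{oriented} if $\pi\models H\succsim^{\mu_H}H'$ and
  $\pi\models L'\succsim^{\mu_L}L$;
\item \emph{strictly oriented} if it is oriented, and also
  $\pi\models H\succ^{\mu_H}H'$ or $\pi\models L'\succ^{\mu_L}L$;
\item \emph{bounded} if $\pi$ entails that $H-L$ is non-negative.
\end{enumerate}
As in the encoding of \cite{CGBFG11}, the four multisets must be non-empty;
otherwise $g$ has none of these properties.
\end{definition}

\begin{definition}[anchor]
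A level mapping $f$ \emph{ranks} a cycle if all rules of the cycle are
oriented, at least one is strictly oriented, and at least one is bounded. For
$\CC\subseteq\GG$, a rule $g\in\CC$ is an \emph{$f$-anchor for $\CC$} if $f$
ranks every cycle of $\CC$ through $g$.
\end{definition}

A rule that lies on no cycle is an anchor for every $f$. Anchors are also
\emph{hereditary}: an $f$-anchor for $\CC$ is an $f$-anchor for every subset
of $\CC$ containing it, because a subset has fewer cycles.

\begin{example}
In Ex.~\ref{ex:main}, select at both points the low set $\{x_1\}$ with type
$\mx$ and the high set $\{x_2,x_3\}$ with type $\ms$, all tags being $0$. Then
$\varphi_f=\log_4(4^{6x_2}+4^{6x_3})-6x_1$. Rule $g_1$ is oriented and
bounded, and $g_2$ is strictly oriented. Each cycle uses both, so both are
anchors.
\end{example}

\begin{lemma}\label{lem:descent}
Let $g$ be an $f$-anchor for $\CC$, and let
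$s_0\to\dots\to s_k\to s_{k+1}$, with $k\ge1$, be a run of $\CC$ whose first
and last steps use $g$. Then $\varphi_f$ increases at no step and decreases at
one of the first $k$ steps, and $\Phi_f(s_i)$ is non-negative for some $i<k$.
\end{lemma}

\section{The MCNP Problem}
\label{sec:mcnp}

A system is in MCNP if its rules can be deleted in stages, each stage deleting
anchors for what is left.

\begin{definition}[MCNP]\label{def:mcnp}
A \emph{certificate} for $\GG$ consists of level mappings $f^1,\dots,f^m$ and
a partition $\GG=A_1\cup\dots\cup A_m$ in which every rule of $A_i$ is an
$f^i$-anchor for $A_i\cup\dots\cup A_m$. MCNP is the class of systems that
have a certificate.
\end{definition}

This is Def.~26 of \cite{CGBFG11}, with anchors recognized by the cycle
condition, as in the proofs given there. That paper deletes \emph{all} anchors
at each stage, which gives the same class: by heredity and induction, what
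remains after $i$ such stages is contained in $A_{i+1}\cup\dots\cup A_m$.
Lemmas~\ref{lem:weights}(1) and~\ref{lem:descent} show that
$\langle\Phi_{f^1},\dots,\Phi_{f^m}\rangle$ is then a \emph{ranking structure}
in the terminology of that paper.

Both termination and the completeness of the algorithm follow from one
property of certificates.

\begin{lemma}\label{lem:first}
If $\GG$ is in MCNP, then every non-empty $\CC\subseteq\GG$ contains an
$f$-anchor for $\CC$, for some level mapping $f$.
\end{lemma}

\begin{theorem}\label{thm:term}
Every system in MCNP terminates.
\end{theorem}

To check a certificate we must decide the entailments of
Def.~\ref{def:oriented}. For this purpose \cite[Sect.~4]{CGBFG11} uses
\emph{covers}. A cover for $S\succsim^{\ms}T$ assigns to each $y\in T$ some
$x\in S$ with $\pi\models x\ge y$. If $x$ receives more than one element, then
$\pi$ must entail that $x$ exceeds each of them strictly. Hence $b^x$ is at
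least the sum of the $b^y$ that $x$ receives, and a cover proves the
entailment. The converse is asserted in that section, but it can fail.

\begin{example}\label{ex:cover}
Let $\pi$ be $x_1\ge y_1,\ x_2\ge y_1,\ x_1>y_2,\ x_2>y_3$. Splitting each
power $4^{x_i}$ into halves gives
\[
  4^{x_1}+4^{x_2}\ \ge\ 4^{y_1}+2\cdot4^{y_2}+2\cdot4^{y_3},
\]
so $\pi\models\{x_1,x_2\}\succ^{\ms}\{y_1,y_2,y_3\}$. A cover would have to
assign $y_2$ to $x_1$ and $y_3$ to $x_2$. Then neither $x_i$ could receive
$y_1$, since $\pi$ does not entail $x_i>y_1$.
\end{example}

The example derives its entailment by adding up linear inequalities between
powers. Linear reasoning of this kind turns out to be complete, and we obtain
an exact test.

\begin{lemma}\label{lem:local}
Given $f$ and $g$, one can decide in polynomial time whether $g$ is oriented,
whether it is strictly oriented, and whether it is bounded. Given also $\CC$,
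one can decide in polynomial time whether $g$ is an $f$-anchor for $\CC$.
\end{lemma}

\begin{theorem}\label{thm:np}
Membership in MCNP is a problem in NP.
\end{theorem}

\section{The MCNP Algorithm}
\label{sec:alg}

Sect.~\ref{sec:main} treats the algorithm of \cite{CGBFG11}, and
Sect.~\ref{sec:find} the search that it delegates to a SAT solver.

\subsection{Main algorithm}
\label{sec:main}

For a set $R$ of rules, $\scc(R)$ denotes those strongly connected components
of $R$ that contain a rule. We regard each component as a set of rules.

\begin{enumerate}
\item Start with an empty list $\rho$ and a stack holding $\scc(\GG)$.
\item While the stack is not empty:
  \begin{itemize}
  \item pop a component $\CC$;
  \item find a level mapping $f$ and a non-empty set $A$ of $f$-anchors for
    $\CC$, and abort if there are none;
  \item append $f$ to $\rho$ and push $\scc(\CC\setminus A)$.
  \end{itemize}
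\item Return $\rho$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Whatever choices it makes, the algorithm stops within $|\GG|$ iterations, and
it succeeds if and only if $\GG$ is in MCNP. If it succeeds and $\GG$ has a
cycle, then $\rho$ is the list of level mappings of a certificate for $\GG$.
\end{theorem}

If $\GG$ has no cycle, then $\rho$ is empty and any one level mapping gives a
certificate.

\subsection{Finding a level mapping}
\label{sec:find}

By Lemma~\ref{lem:local}, a proposed pair $(f,A)$ can be checked in polynomial
time. Cook's reduction \cite{Cook71} therefore builds from $\CC$ a
propositional formula of polynomial size whose satisfying assignments describe
exactly the valid pairs. So one SAT call per iteration is enough.%
\footnote{We do not use the encoding by node numberings of \cite{CGBFG11},
whose Lemma~31 misses some anchors. Take oriented rules $g,h\colon p\to q$ and
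$k\colon q\to p$, of which only $g$ is strict and only $k$ is bounded. Then
$g$ is an anchor. That lemma asks for a numbering that separates $p$ from $q$
and increases only along strict rules, which $h$ and $k$ make impossible.}

An implementation may prefer tests that are easier to encode, such as covers.
This changes the definition of the class, but the theorem survives.

\begin{corollary}\label{cor:covers}
Replace the three properties of Def.~\ref{def:oriented} by any sufficient
conditions on the pair $(f,g)$ that are in NP, for instance the cover tests of
\cite{CGBFG11}. Theorems~\ref{thm:term}, \ref{thm:np} and~\ref{thm:main} hold
for the resulting class and algorithm.
\end{corollary}

\section{Conclusion}

The ranking functions of MCNP are differences of two real numbers, each a
maximum, a minimum, or a soft version of one of these. Seen in this way, their
monotonicity is that of subtraction, and the rest of the MCNP theorem is a
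short argument about cycles. The weights also show that the level mappings can
be checked exactly in polynomial time, without auxiliary witnesses.

\appendix
\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:weights} (weights)]
Directly from the definition of the weights,
\[
  [S+c]_\mu=[S]_\mu+c\quad\text{for every type }\mu,\qquad
  [-S]_{\overline\mu}=-[S]_\mu\quad\text{for }\mu\in\{\ms,\dms\}.
  \tag{$*$}
\]

(1) For scalar types this is the definition, and by $(*)$ the case $\dms$
follows from the case $\ms$. If $S\succ^{\ms}T$ by exchanging $U$ for $V$, and
$u=\max U$, then $\sum_{v\in V}b^v\le n\,b^{u-1}<b^u$. Hence $[S]>[T]$. The
converses follow because distinct multisets are comparable: after their common
part is cancelled, the largest remaining element occurs on one side only, and
that side is the greater under $\succ^{\ms}$.

(2) Apply $(*)$ to Def.~\ref{def:diff}. The multiset $H-L$ is either $H$
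shifted by $-[L]$, or $-L$, of type $\overline{\mu_L}$, shifted by $[H]$.

(3) For scalar types the weights are natural numbers. Otherwise, keep
infinitely many multisets of one size $k$ and write each as a vector in
$\nats^k$. By Dickson's lemma \cite{Dickson13}, every infinite sequence in
$\nats^k$ has a term that is coordinatewise at most some later term. The
weight is non-decreasing in each coordinate, so the earlier term weighs at
most as much as the later one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent} (descent between two uses of an anchor)]
By Lemma~\ref{lem:weights}(1,2), $\varphi_f=[H_f]-[L_f]$ does not increase
along an oriented rule and decreases along a strictly oriented one. The first
$k$ steps trace a cycle through $g$, and $f$ ranks this cycle. The last step
uses $g$ again, so it too is oriented.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first} (every subsystem has an anchor)]
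In a certificate, let $A_i$ be the first set that meets $\CC$. Then
$\CC\subseteq A_i\cup\dots\cup A_m$, so by heredity every rule of
$A_i\cap\CC$ is an $f^i$-anchor for $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:term} (termination)]
Given an infinite run, let $\CC$ be the set of rules it uses infinitely often.
By Lemma~\ref{lem:first} there is an $f$-anchor $g$ for $\CC$. Pass to a tail
of the run that starts with $g$ and uses only $\CC$, and apply
Lemma~\ref{lem:descent} between successive uses of $g$. Along this tail
$\varphi_f$ never increases and decreases infinitely often, and $\Phi_f$ is
non-negative at infinitely many states. Among those states we can thus choose
an infinite sequence on which $\varphi_f$ strictly decreases. This contradicts
Lemma~\ref{lem:weights}(3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local} (exact tests)]
Boundedness says that $\pi\models[H]_\mu\ge[L]_\nu$. Here $\mu$ is $\mu_H$ if
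that type is scalar and $\mn$ otherwise, and $\nu$ is $\mu_L$ if that type is
scalar and $\mx$ otherwise. Together with Lemma~\ref{lem:weights}(1), this
reduces the three properties to questions of the following form: does $\pi$
have an integer solution with
\[
  [S]_\mu\lhd[T]_\nu\,?
\]
Here $\lhd$ is $<$ or $\le$, the elements of $S$ and $T$ are terms $Mv+t$, and
either $\mu,\nu$ are both scalar or $\mu=\nu$.

\emph{Scalar types.} The inequality says that $\sigma\lhd\tau$ for all
$\sigma\in S'$ and $\tau\in T'$. Here $S'$ is $S$ if $\mu=\mx$ and some
singleton in $S$ otherwise, and $T'$ is $T$ if $\nu=\mn$ and some singleton in
$T$ otherwise. Try the at most $n^2$ choices. As tags lie in $[0,M)$, a
comparison of two terms is equivalent to a strict or weak comparison of their
variables. It remains to test a monotonicity constraint for satisfiability,
that is, to check that no cycle of its inequalities contains a strict one.

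\emph{Type $\ms$.} Put $\beta=b^M$. When each variable $v$ has the value
$a_v$, the inequality reads $\sum_v c_v\beta^{a_v}\lhd0$, where a term $Mv+t$
contributes $b^t$ to $c_v$ if it is in $S$, and $-b^t$ if it is in $T$.
Consider the following linear system in positive real unknowns $z_v$:
\[
  z_u\ge z_v\ \text{ for $u\ge v$ in $\pi$},\qquad
  z_u\ge\beta z_v\ \text{ for $u>v$ in $\pi$},\qquad
  \sum_v c_vz_v\lhd0 .
\]
An integer solution of our question gives the solution $z_v=\beta^{a_v}$.
Conversely, let $z$ solve the linear system. For $0\le\theta<1$, the integers
$a_v(\theta)=\lfloor\log_\beta z_v+\theta\rfloor$ satisfy $\pi$. The
fractional part of $\log_\beta z_v+\theta$ is uniformly distributed on $[0,1)$
when $\theta$ is, so
\[
  \int_0^1\beta^{-\theta}\sum_v c_v\beta^{a_v(\theta)}\,d\theta
  \;=\;\Bigl(\int_0^1\beta^{-r}\,dr\Bigr)\sum_v c_vz_v\;\lhd\;0 .
\]
Hence $\sum_v c_v\beta^{a_v(\theta)}\lhd0$ for some $\theta$, as required.

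The linear system is homogeneous, so we may replace $z_v>0$ by $z_v\ge1$, and
$<0$ by $\le-1$. Its coefficients have polynomially many bits. Feasibility of
a rational system of weak linear inequalities is decidable in polynomial time
\cite{Khachiyan79}.

\emph{Type $\dms$.} By $(*)$ the inequality is $[-T]_{\ms}\lhd[-S]_{\ms}$.
Negate the variables, reverse the inequalities of $\pi$, and apply the
previous case with $b^{-t}$ in place of $b^t$.

\emph{Anchors.} A rule $g$ fails to be an anchor exactly when it lies on a
cycle of $\CC$ that contains an unoriented rule, or avoids the strictly
oriented rules, or avoids the bounded rules. These are three reachability
tests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np} (membership in NP)]
Stages with $A_i=\emptyset$ can be dropped, so we may assume $m\le|\GG|$. A
level mapping lists two types and at most $2M$ positions with tags below $M$.
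Guess a certificate of this size and check it by Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (the algorithm)]
Each completed iteration reduces the number of rules on the stack, which gives
the bound $|\GG|$. If $\GG$ is in MCNP, then by Lemma~\ref{lem:first} the
algorithm never aborts.

Conversely, suppose that it returns $f^1,\dots,f^m$. If $m=0$, then $\GG$ has
no cycle and any level mapping anchors all its rules. So let $m\ge1$. Put
$R_1=\GG$, and let $R_{i+1}$ consist of the rules on the stack when iteration
$i$ begins, minus the set $A$ found in that iteration. Distinct components
share no point, so by induction the stack holds exactly $\scc(R_{i+1})$ after
iteration $i$.

A rule of $R_i\setminus R_{i+1}$ either lies on no cycle of $R_i$, or belongs
to $A$. In the second case every cycle of $R_i$ through it stays in the popped
component. In both cases it is an $f^i$-anchor for $R_i$.

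Finally, the stack ends up empty, so $R_{m+1}$ has no cycle. Every cycle of
$R_m$ therefore passes through an $f^m$-anchor and is ranked by $f^m$, which
makes all rules of $R_m$ anchors. The sets $A_i=R_i\setminus R_{i+1}$ for
$i<m$, and $A_m=R_m$, form a certificate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:covers} (other tests)]
The proofs of Theorems~\ref{thm:term} and~\ref{thm:main} apply unchanged. For
Theorem~\ref{thm:np}, add to each $f^i$ the lists of rules claimed to meet the
three conditions, with a witness for each claim. The verifier checks the
witnesses and runs the three reachability tests on these lists. Complete lists
identify all anchors, and incomplete lists can only identify fewer.
\end{proof}

\end{document}
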